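\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{openQuestion}{Open Question}[section]
\numberwithin{equation}{section}

\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\geT}{\ge_{\mathrm T}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Psf}{\mathsf P}
\newcommand{\Qsf}{\mathsf Q}
\newcommand{\RAN}{\text{-}\mathsf{RAN}}
\newcommand{\GEN}{\text{-}\mathsf{GEN}}
\newcommand{\RCOLOR}{\mathsf{RCOLOR}}
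\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\CADS}{\mathsf{CADS}}
\newcommand{\POS}{\mathsf{POS}}
\newcommand{\AMT}{\mathsf{AMT}}

\title{The combined strength of typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed notion of smallness, a problem with typical solutions is known never to imply a problem without them. We determine what follows when different notions are used together. We first show, with no chain condition and no definability assumption, that a tail-trivial, permutation invariant notion of smallness agrees on Borel tailclasses with category or with a Bernoulli measure. We deduce that a $\Pi^1_2$-problem follows from a combination of such notions if and only if, relative to a fixed oracle, each instance is solved by a generic set joined with a set random relative to it. The weakest principles of the zoo that escape measure and category separately escape every such combination.
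\end{abstract}

\maketitle

\section{Introduction}

Probabilistic arguments and Baire category arguments both prove that an object exists by showing that almost any choice will do. Astor, Bienvenu, Dzhafarov, Patey, Shafer, Solomon and Westrick~\cite{typ} captured this common pattern in an axiomatic \emph{notion of smallness}. They call a problem \emph{frequently solved} if, for each instance $X$, the sets $Z$ such that $X\oplus Z$ computes a solution form a class that is not small. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 2.5]{typ}}]\label{thm:old}
Fix a notion of smallness. If $\Psf$ is frequently solved and $\Qsf\le_\omega\Psf$, then $\Qsf$ is frequently solved.
\end{thm}

The notion has to be fixed. A proof may choose a generic set, then a random set, then another generic set, and Theorem~\ref{thm:old} does not apply to it. Such proofs have real additional power: some problems follow from measure and category together while being frequently solved for neither (Proposition~\ref{prop:order}). Does cohesiveness, for example, follow from the two together? Does each further alternation help? Could a third notion of typicality do better?

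We answer these questions for the notions that are tail-trivial and permutation invariant, two properties introduced in~\cite[Section 3]{typ}. We call such notions \emph{symmetric}. Our first result says that there is no third notion. Let $\mu_p$ be the Bernoulli measure on $2^\omega$ in which each bit is $1$ with probability $p$, and let $\mu=\mu_{1/2}$.

\begin{thm}\label{thm:dichotomy}
For every symmetric notion of smallness, one of the following holds:
\begin{enumerate}
\item a Borel tailclass is small if and only if it is meager;
\item there is $p\in[0,1]$ such that a Borel tailclass is small if and only if it is $\mu_p$-null.
\end{enumerate}
\end{thm}

Say that $\Qsf$ \emph{follows from typicality} if there are problems $\Psf_0,\Psf_1,\dots$, each frequently solved for its own symmetric notion, such that $\Qsf$ holds in every Turing ideal in which all the $\Psf_i$ hold. If each of the notions can be taken to be Lebesgue measure or category, $\Qsf$ \emph{follows from measure and category}. The $\Psf_i$ need not be definable in any way. Our main theorem shows that two steps always suffice.

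\begin{thm}\label{thm:main}
Let $\Qsf$ be a problem each of whose instances has a Borel class of solutions, for example a $\Pi^1_2$-problem. Then $\Qsf$ follows from typicality if and only if there is a set $A$ such that
\begin{equation}\label{eq:main}
\parbox{0.8\textwidth}{for every $\Qsf$-instance $X$, for comeager many $G$, for almost every $R$, the set $A\oplus X\oplus G\oplus R$ computes a $\Qsf$-solution to $X$.}
\end{equation}
Moreover, $\Qsf$ follows from measure and category if and only if \eqref{eq:main} holds with $A=\emptyset$.
\end{thm}

Neither step can be omitted, and their order cannot be reversed. The oracle $A$ only accounts for coins of noncomputable bias. For the restricted $\Pi^1_2$-problems, which include much of the zoo, the bound is lower still.

\begin{thm}\label{thm:restricted}
A restricted $\Pi^1_2$-problem follows from measure and category if and only if it is computably reducible to $2\RAN$.
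\end{thm}

The introduction of~\cite{typ} asks for useful consequences of $3\RAN$. By Theorem~\ref{thm:restricted}, there are no restricted ones beyond those of $2\RAN$ in $\omega$-models, even with the help of generics. We also show that none of $\RCOLOR_2$, $\SADS$, $\COH$, $\CADS$ and $\POS$ follows from typicality.

Axiomatic characterizations of measure and category go back to Kunen~\cite{kunen}; see also Rec{\l}aw and Zakrzewski~\cite{RZ}. The closest result to Theorem~\ref{thm:dichotomy} is due to Farah and Zapletal~\cite{FZ}: a suitably definable ccc $\sigma$-ideal with the Fubini property has the Cohen algebra or the measure algebra as its quotient. We assume invariance and a 0-1 law instead of definability and the ccc, and our proof is elementary. The passage from many alternations to two rests on an effective form of Pawlikowski's theorem~\cite{paw} that random forcing followed by Cohen forcing embeds into Cohen forcing followed by random forcing.

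In Section~\ref{sec:framework}, we recall the framework and extend Theorem~\ref{thm:old} to arbitrary countable families of $\sigma$-ideals. Sections~\ref{sec:symmetric} and~\ref{sec:main} prove Theorems~\ref{thm:dichotomy} and~\ref{thm:main}. Section~\ref{sec:variants} examines their sharpness, and Section~\ref{sec:zoo} contains the applications. As in~\cite{typ}, elements of $2^\omega$ are \emph{sets} and subsets of $2^\omega$ are \emph{classes}.

\section{Framework}\label{sec:framework}

We fix terminology in Sections~\ref{sec:small} and~\ref{sec:problems}. In Section~\ref{sec:words}, we give a criterion that needs no assumption on the notions being combined, but involves arbitrarily long alternations.

\subsection{Smallness}\label{sec:small}

For a class $\Sc$, let $\Sc_X=\{Z:X\oplus Z\in\Sc\}$. A \emph{notion of smallness} is a proper $\sigma$-ideal of classes, called \emph{small}, such that
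\begin{equation}\label{eq:axiom}
\text{if $\Sc$ is small, then so is }\Bc(\Sc)=\{X:\Sc_X\text{ is not small}\}.
\end{equation}
A \emph{tailclass} is a class closed under finite changes of its members. A notion is \emph{tail-trivial} if each Borel tailclass is small or has small complement. It is \emph{permutation invariant} if $\{Z\circ f:Z\in\Sc\}$ is small for every small $\Sc$ and every permutation $f$ of $\omega$. Category and the measures $\mu_p$ give symmetric notions, by the theorems of Kuratowski--Ulam and Fubini and the two 0-1 laws.

For a proper $\sigma$-ideal $\Ic$, the formula $\forall^\Ic Z\,\varphi(Z)$ means that $\{Z:\neg\varphi(Z)\}\in\Ic$, and $\exists^\Ic Z\,\varphi(Z)$ means that $\{Z:\varphi(Z)\}\notin\Ic$. We write $\forall^*,\exists^*$ for the meager ideal and $\forall^\mu,\exists^\mu$ for the $\mu$-null ideal. These last four quantifiers preserve Borel relations. See~\cite{kechris} for such facts, and~\cite{DH} for algorithmic randomness.

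\subsection{Problems and reducibilities}\label{sec:problems}

A \emph{problem} $\Qsf$ assigns to each of its \emph{instances} $X\in2^\omega$ a nonempty class of \emph{solutions}. It is a \emph{$\Pi^1_2$-problem} if being an instance and being a solution are arithmetic relations, and it is \emph{restricted} if the latter is moreover $\Sigma^0_3$. It \emph{holds} in a Turing ideal if each instance in the ideal has a solution in the ideal. We write $\Qsf\le_\omega(\Psf_i)_{i\in\omega}$ if $\Qsf$ holds in every Turing ideal in which all the $\Psf_i$ hold. We write $\Qsf\le_c\Psf$ if each $\Qsf$-instance $X$ computes a $\Psf$-instance every solution to which, joined with $X$, computes a solution to $X$. The problems $n\RAN$ and $n\GEN$ ask, given $X$, for a set that is $n$-random, respectively $n$-generic, relative to $X$.

Let $\Sc(X)$ be the class of sets that compute a solution to $X$; the problem will be clear from context. This class is \emph{upward closed} under $\leT$, and it is Borel whenever the class of solutions to $X$ is. A problem is \emph{frequently solved for $\Ic$} if $\exists^\Ic Z\,(X\oplus Z\in\Sc(X))$ for every instance $X$.

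\subsection{Combining notions of smallness}\label{sec:words}

The first lemma isolates the construction used in~\cite[Section 2.3]{typ}.

\begin{lemma}\label{lem:construction}
For $i\in\omega$, let $\Psf_i$ be frequently solved for a proper $\sigma$-ideal $\Ic_i$. Let $\Dc$ be upward closed and $Y_0\notin\Dc$. Suppose that $\Dc_Y\in\Ic_i$ for all $i$ and all $Y\geT Y_0$ outside $\Dc$. Then some Turing ideal contains $Y_0$, is disjoint from $\Dc$, and satisfies every $\Psf_i$.
\end{lemma}

\begin{proof}
We build $Y_0\leT Y_1\leT\cdots$ outside $\Dc$. At stage $s=\langle i,e,t\rangle$, where $t\le s$, suppose that $X=\Phi_e^{Y_t}$ is a $\Psf_i$-instance. The class of $Z$ with $X\oplus Z\in\Sc(X)$ is not in $\Ic_i$, so it has a member $Z\notin\Dc_{Y_s}$. Let $Y_{s+1}=Y_s\oplus Z$. At all other stages let $Y_{s+1}=Y_s$. The sets computable from some $Y_s$ form the required ideal.
\end{proof}

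For a class $\Cc$ and a finite word $w$ whose letters are proper $\sigma$-ideals, define $\Cc^w$ as follows. If $w$ is empty then $\Cc^w=\Cc$, and
\[
\Cc^{\Ic w}=\{Y:\exists^\Ic Z\,(Y\oplus Z\in\Cc^w)\}.
\]
If $\Cc$ is upward closed, so is $\Cc^w$.

\begin{thm}\label{thm:words}
Let $\mathfrak F$ be a nonempty countable family of proper $\sigma$-ideals and let $\Qsf$ be any problem. The following are equivalent:
\begin{enumerate}
\item $\Qsf\le_\omega(\Psf_i)_{i\in\omega}$ for some problems $\Psf_i$, each frequently solved for a member of $\mathfrak F$;
\item for every $\Qsf$-instance $X$ there is a word $w$ over $\mathfrak F$ with $X\in\Sc(X)^w$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (2) fails at $X$, and let $\Dc=\bigcup_w\Sc(X)^w$. If $Y\notin\Dc$ and $\Ic\in\mathfrak F$, then $Y\notin\Sc(X)^{\Ic w}$ for each $w$, so $\Dc_Y$ is a countable union of members of $\Ic$. Lemma~\ref{lem:construction} with $Y_0=X$ refutes (1).

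Now assume (2). Code words by numbers, and call $(X,Y,w)$ a \emph{position} if $X$ is a $\Qsf$-instance and $Y\in\Sc(X)^w$. For $\Ic\in\mathfrak F$, let the instances of $\Psf_\Ic$ be the positions $(X,Y,\Ic w)$, with solutions the $Z$ such that $(X,Y\oplus Z,w)$ is a position. Then $\Psf_\Ic$ is frequently solved for $\Ic$. A Turing ideal containing $X$ contains a position $(X,X,w)$. If it satisfies every $\Psf_\Ic$, we can remove the letters of $w$ one at a time and reach a member of $\Sc(X)$ inside the ideal.
\end{proof}

If $\Ic$ satisfies \eqref{eq:axiom}, then $\Cc\subseteq\Cc^\Ic$ and $\Cc^{\Ic\Ic}\subseteq\Cc^\Ic$ for every upward closed $\Cc$. Hence Theorem~\ref{thm:old} is the case $\mathfrak F=\{\Ic\}$ of Theorem~\ref{thm:words}.

\section{Symmetric notions of smallness}\label{sec:symmetric}

This section proves Theorem~\ref{thm:dichotomy}. Fix a symmetric notion. We first show that its quantifiers commute. By comparing the columns of a typical set, we then extract a fair coin, and we show that this coin is generic or random. Finally we use the coin to sample the bits of another typical set.

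If the class of finite sets is not small, then its complement is small, and alternative (2) holds with $p=0$. The cofinite sets similarly give $p=1$. So we assume from now on that both classes are small.

\subsection{Commuting quantifiers}

Let $[\Sc]$ be the least tailclass containing $\Sc$, and let $\Jc=\{\Sc:[\Sc]\text{ is small}\}$. This is a permutation invariant proper $\sigma$-ideal, and a tailclass is in $\Jc$ exactly when it is small.

Every singleton is in $\Jc$. Indeed, if $X$ is infinite and co-infinite, a permutation carries $[\{X\}]$ to the disjoint class $[\{\overline X\}]$. These cannot both be co-small, so both are small.

\begin{lemma}\label{lem:fubini}
For every Borel relation $B$, the following are equivalent:
\[
\forall^\Jc(X\oplus Y)\,B(X,Y),\qquad
\forall^\Jc X\,\forall^\Jc Y\,B(X,Y),\qquad
\forall^\Jc Y\,\forall^\Jc X\,B(X,Y).
\]
\end{lemma}

\begin{proof}
Let $\Nc=\{X\oplus Y:\neg B(X,Y)\}$. Since $[\Nc]_X$ is the union of the classes $[\Nc_{X'}]$ over the finite variants $X'$ of $X$, we have
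\[
\Bc([\Nc])=[\{X:\Nc_X\notin\Jc\}].
\]
If $[\Nc]$ is small, so is $\Bc([\Nc])$ by \eqref{eq:axiom}. Otherwise the complement of $[\Nc]$ is small by tail-triviality, and \eqref{eq:axiom} applied to this complement shows that $\Bc([\Nc])$ is co-small. Thus the first two statements are equivalent. For the third, use the permutation exchanging $2n$ and $2n+1$.
\end{proof}

Call $f:\omega\to\omega$ \emph{admissible} if it is a permutation or an injection with co-infinite range. For admissible $f$ and Borel $B$,
\begin{equation}\label{eq:restrict}
\forall^\Jc Z\,B(Z\circ f)\iff\forall^\Jc Z\,B(Z).
\end{equation}
Indeed, in the second case permutation invariance reduces this to $f(n)=2n$, which is covered by Lemma~\ref{lem:fubini}.

\begin{defn}
A \emph{law} is an ideal of the form $\{\Sc:F^{-1}(\Sc)\in\Jc\}$, where $F:2^\omega\to2^\omega$ is Borel. A Borel map $T$ \emph{preserves} a law $\Lc$ if $\forall^\Lc u\,B(T(u))$ is equivalent to $\forall^\Lc u\,B(u)$ for all Borel $B$.
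\end{defn}

The ideal $\Jc$ is itself a law. By Lemma~\ref{lem:fubini}, the quantifiers of any two laws commute in front of a Borel relation.

\subsection{The uniform law}

Let $+$ be bitwise addition modulo $2$. The uniqueness step in the next proof is the usual argument for Haar measure; Zakrzewski~\cite{zak} proved the corresponding statement for ccc ideals.

\begin{lemma}\label{lem:uniform}
There is a law $\Uc$ with the following properties.
\begin{enumerate}
\item[(a)] Every Borel tailclass or its complement is in $\Uc$.
\item[(b)] For every partition of $\omega$ into finite blocks $L_n$ and all bijections $\pi_n$ of $2^{L_n}$, the map $u\mapsto\bigcup_n\pi_n(u\uh L_n)$ preserves $\Uc$.
\item[(c)] For every injection $f:\omega\to\omega$, the map $u\mapsto u\circ f$ preserves $\Uc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a partition $(L_n)$. View $Z$ as an array of infinite columns $Z_{n,s}$, indexed by $n\in\omega$ and $s\in2^{L_n}$. As singletons are in $\Jc$, Lemma~\ref{lem:fubini} and \eqref{eq:restrict} show that the columns are pairwise distinct for $\Jc$-almost all $Z$. Let $F(Z)\uh L_n$ be the $s$ for which $Z_{n,s}$ is lexicographically greatest, taking the first such $s$ in case of a tie.

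A finite change to $Z$ changes $F(Z)$ finitely, so the law of $F$ satisfies (a). Moving each column $(n,s)$ to $(n,\pi_n(s))$ is a permutation of the bits of $Z$. When there are no ties, it changes $F(Z)$ by the map in (b). So the law of $F$ satisfies (b) for this partition. In particular it is preserved by every translation $u\mapsto u+v$.

If $\Kc$ and $\Lc$ are laws preserved by all translations and $B$ is Borel, then
\begin{align*}
\forall^\Kc x\,B(x)&\iff\forall^\Lc y\,\forall^\Kc x\,B(x+y)\\
&\iff\forall^\Kc x\,\forall^\Lc y\,B(x+y)\iff\forall^\Lc y\,B(y).
\end{align*}
Hence all such laws have the same Borel members. Let $\Uc$ be the law obtained from any one partition. It then satisfies (b) for all partitions. Finally, $u\mapsto u\circ f$ is a surjective group homomorphism, so the image of $\Uc$ under it is a law preserved by all translations. This gives (c).
\end{proof}

\begin{lemma}\label{lem:two}
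Either $\Uc$ contains every meager class, or it contains every $\mu$-null class.
\end{lemma}

\begin{proof}
Every meager class is contained in one of the form
\[
\{u:u\uh L_n\ne v\uh L_n\text{ for almost all }n\},
\]
where $v\in2^\omega$ and $(L_n)$ is a partition of $\omega$ into finite intervals~\cite[Section 2.2]{BJ}. Suppose that one of these tailclasses is not in $\Uc$. By (a) and a translation,
\begin{equation}\label{eq:zeros}
\forall^\Uc u\,(u\text{ vanishes on only finitely many }L_n).
\end{equation}
Let $\varepsilon_n=2^{-|L_n|}$. We make the following claim: if $K_0,K_1,\dots$ are disjoint finite sets with $|K_n|\ge|L_n|$, and $E_n\subseteq2^{K_n}$ has density at most $\varepsilon_n$, then
\[
\forall^\Uc u\,(u\uh K_n\in E_n\text{ for only finitely many }n).
\]
To see this, take an injection $f$ mapping each $L_n$ into $K_n$. The strings in $2^{K_n}$ that vanish on $f(L_n)$ have density $\varepsilon_n$, so some bijection $\pi_n$ of $2^{K_n}$ sends $E_n$ into them. Let $\pi$ act by $\pi_n$ on each $K_n$ and trivially elsewhere. By (b) and (c), the map $u\mapsto\pi(u)\circ f$ preserves $\Uc$. Since $\pi(u)\circ f$ vanishes on $L_n$ whenever $u\uh K_n\in E_n$, the claim follows from \eqref{eq:zeros}.

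Now let $\Nc$ be null. We use Bartoszy\'nski's device of splitting $\Nc$ into two pieces with disjoint blocks~\cite[Section 2.5]{BJ}. Fix a set $W$ of strings with $\sum_{\sigma\in W}2^{-|\sigma|}<\infty$ such that every member of $\Nc$ has infinitely many prefixes in $W$. Choose $0=m_0<m_1<\cdots$ so that
\[
m_{k+1}-m_k\ge|L_{\lfloor k/2\rfloor}|
\quad\text{and}\quad
2^{m_k}\sum_{\sigma\in W,\ |\sigma|\ge m_{k+1}}2^{-|\sigma|}\le\varepsilon_{\lfloor k/2\rfloor}.
\]
Let $K_k=[m_k,m_{k+2})$. Let $E_k$ consist of the elements of $2^{K_k}$ that are compatible with some $\sigma\in W$ of length in $[m_{k+1},m_{k+2})$. Then $E_k$ has density at most $\varepsilon_{\lfloor k/2\rfloor}$, and each $u\in\Nc$ has $u\uh K_k\in E_k$ for infinitely many $k$. Applying the claim to the even and the odd $k$ separately gives $\Nc\in\Uc$.
\end{proof}

\subsection{Sampling}

The next lemma transfers information from $\Uc$ back to $\Jc$. In the measure case, we use it as sampling is used in proofs of de Finetti's theorem~\cite{DF}.

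\begin{lemma}\label{lem:sampling}
Let $u\mapsto f_u$ be a Borel map whose values are admissible, and let $B$ be Borel. If $\forall^\Jc Z\,\forall^\Uc u\,B(Z\circ f_u)$, then $\forall^\Jc Z\,B(Z)$.
\end{lemma}

\begin{proof}
Commuting the quantifiers gives some $u$ with $\forall^\Jc Z\,B(Z\circ f_u)$. Apply \eqref{eq:restrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
It suffices to show that all meager Borel tailclasses are small, or that for some $p$ all $\mu_p$-null Borel tailclasses are small. The converses then follow from the 0-1 laws for category and for $\mu_p$. We take the two cases of Lemma~\ref{lem:two} in turn.

\emph{Case 1: $\Uc$ contains the meager classes.} For infinite $u$, define $g_u\in\omega^\omega$ by $u=0^{g_u(0)}1\,0^{g_u(1)}1\cdots$, and for finite $u$ let $g_u=0$. On the comeager class of infinite sets, $u\mapsto g_u$ is a homeomorphism onto $\omega^\omega$. Let $f_u(n)=\langle n,g_u(n)\rangle$.

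By \eqref{eq:restrict}, for $\Jc$-almost all $Z$ no column $k\mapsto Z(\langle n,k\rangle)$ is constant. For such $Z$, the map $g\mapsto(Z(\langle n,g(n)\rangle))_{n\in\omega}$ from $\omega^\omega$ to $2^\omega$ is continuous and open, so it pulls meager classes back to meager ones. Thus for every meager Borel class $\Nc$ we have $\forall^\Jc Z\,\forall^\Uc u\,(Z\circ f_u\notin\Nc)$. By Lemma~\ref{lem:sampling}, $\Nc\in\Jc$.

\emph{Case 2: $\Uc$ contains the null classes.} Every Borel probability measure on $\omega^\omega$ is the image of $\mu$ under a Borel map. So Lemma~\ref{lem:sampling} applies to any random admissible $f$, with ``almost surely'' in place of $\forall^\Uc u$. Let $D_k=[2^k,2^{k+1})$, and let $q_k(Z)$ be the proportion of ones of $Z$ in $D_k$.

Fix a parity. Let $f$ permute $D_k\cup D_{k+1}$ uniformly at random for each $k$ of that parity, and fix all other numbers. For every $Z$ and each such $k$, the variables $q_k(Z\circ f)$ and $q_{k+1}(Z\circ f)$ are means of samples drawn without replacement from one population. They have equal expectations and variances at most $2^{-k}$. Their absolute difference therefore has expectation at most $2\cdot2^{-k/2}$. So the sum of $k\,|q_k(Z\circ f)-q_{k+1}(Z\circ f)|$ over these $k$ is almost surely finite. Using Lemma~\ref{lem:sampling} for both parities, we get
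\[
\forall^\Jc Z\ \Big(\sum_k k\,|q_k(Z)-q_{k+1}(Z)|<\infty\Big).
\]
For such $Z$, the sequence $q_k(Z)$ has a limit $p(Z)$, and $\sum_k|q_k(Z)-p(Z)|<\infty$. Apply tail-triviality to the classes $\{Z:\limsup_kq_k(Z)<r\}$ for rational $r$. This gives a number $p$ with $p(Z)=p$ for $\Jc$-almost all $Z$.

Finally, choose $f(k)\in D_k$ uniformly and independently for each $k$. The bits of $Z\circ f$ are then independent, the $k$th being $1$ with probability $q_k(Z)$. When $\sum_k|q_k(Z)-p|<\infty$, the Borel--Cantelli lemma lets us couple $Z\circ f$ with a $\mu_p$-distributed set so that the two almost surely differ finitely. Hence $Z\circ f$ almost surely avoids any given $\mu_p$-null Borel tailclass $\Nc$. By Lemma~\ref{lem:sampling}, $\Nc\in\Jc$.
\end{proof}

\section{Main Theorem}\label{sec:main}

By Theorem~\ref{thm:dichotomy}, only measure and category remain to be combined. We show that a generic choice can be moved in front of a random one, and then prove Theorem~\ref{thm:main}.

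\subsection{Exchanging measure and category}

The following is the effective version of Pawlikowski's embedding~\cite{paw}. The generic set codes a continuous function, which is then evaluated at the random set.

\begin{lemma}\label{lem:exchange}
There is a Turing functional $\Theta$ such that, for every Borel $B$,
\[
\forall^\mu R\,\forall^*H\,B(R,H)\quad\Longrightarrow\quad\forall^*G\,\forall^\mu R\,B(R,\Theta^{G\oplus R}).
\]
\end{lemma}

\begin{proof}
List effectively, as $h_0,h_1,\dots$, the locally constant functions from $2^\omega$ to the nonempty strings. For $G=0^{k_0}1\,0^{k_1}1\cdots$, let $\Theta^{G\oplus R}$ be the concatenation $h_{k_0}(R)h_{k_1}(R)\cdots$.

We need the Baire property with a parameter. A set \emph{meets} a collection of strings if it has a prefix in it. For every Borel $B$ there are extension-closed collections of strings $U^R,D_0^R,D_1^R,\dots$, Borel in $R$, such that each $D_j^R$ is dense and, whenever $H$ meets every $D_j^R$, we have $B(R,H)$ if and only if $H$ meets $U^R$. This is clear for open $B$ and passes to countable unions. For complements, replace $U^R$ by the collection $V^R$ of strings with no extension in $U^R$, and add $U^R\cup V^R$ to the dense collections.

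Now assume $\forall^\mu R\,\forall^*H\,B(R,H)$. Then $U^R$ is dense for almost every $R$, and we add it to the list of the $D_j^R$. For almost every $R$, each $H$ meeting all the $D_j^R$ now satisfies $B(R,H)$. For $j\in\omega$ and rational $\varepsilon>0$, let $O_{j,\varepsilon}$ consist of the strings $0^{k_0}1\cdots0^{k_m}1$ such that
\[
\mu\{R:h_{k_0}(R)\cdots h_{k_m}(R)\in D_j^R\}>1-\varepsilon.
\]
This collection is dense. Indeed, given $k_0,\dots,k_{m-1}$, let $t(R)$ be the first nonempty string with $h_{k_0}(R)\cdots h_{k_{m-1}}(R)t(R)\in D_j^R$. The function $t$ is measurable, defined almost everywhere and countably valued. So it agrees with some $h_{k_m}$ off a class of measure less than $\varepsilon$.

Comeager many $G$ are infinite and meet every $O_{j,\varepsilon}$. For such $G$ and almost every $R$, the set $\Theta^{G\oplus R}$ meets every $D_j^R$.
\end{proof}

For a Borel upward closed class $\Cc$, let
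\[
\widehat\Cc=\{Y:\exists^*G\,\exists^\mu R\,(Y\oplus G\oplus R\in\Cc)\}.
\]
This class is Borel, is upward closed, and contains $\Cc$. By the two 0-1 laws,
\begin{equation}\label{eq:01}
Y\in\widehat\Cc\iff\forall^*G\,\forall^\mu R\,(Y\oplus G\oplus R\in\Cc).
\end{equation}

\begin{lemma}\label{lem:preserve}
If $Y\notin\widehat\Cc$, then $\widehat\Cc_Y=\{Z:Y\oplus Z\in\widehat\Cc\}$ is meager, and it is $\mu_p$-null for every $Y$-computable $p\in[0,1]$.
\end{lemma}

\begin{proof}
The class $\widehat\Cc_Y$ is a Borel tailclass. If it is not meager, then it is comeager, and \eqref{eq:01} gives $\forall^*Z\,\forall^*G\,\forall^\mu R\,(Y\oplus Z\oplus G\oplus R\in\Cc)$. By the Kuratowski--Ulam theorem $Y\in\widehat\Cc$, a contradiction.

If it is not $\mu$-null, we similarly get
\[
\forall^\mu Z\,\forall^*H\,\forall^\mu R\,(Y\oplus Z\oplus H\oplus R\in\Cc).
\]
Apply Lemma~\ref{lem:exchange} to the first two quantifiers. Since $\Theta^{G\oplus Z}\leT G\oplus Z$ and $\Cc$ is upward closed, we obtain
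\[
\forall^*G\,\forall^\mu Z\,\forall^\mu R\,(Y\oplus G\oplus Z\oplus R\in\Cc).
\]
By Fubini's theorem $Y\in\widehat\Cc$, again a contradiction.

Last, let $p$ be $Y$-computable. Let $Z_R(n)=1$ if and only if the $n$th column of $R$, read as a real in $[0,1]$, is below $p$. The map $R\mapsto Z_R$ sends $\mu$ to $\mu_p$, and $Z_R\leT Y\oplus R$ for almost every $R$. By upward closure, $\mu_p(\widehat\Cc_Y)\le\mu(\widehat\Cc_Y)=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:avoid}
For $i\in\omega$, let $\Psf_i$ be frequently solved for a symmetric notion $\Ic_i$. There is a set $A$ with the following property. For every Borel upward closed $\Cc$ and every $Y_0\geT A$ outside $\widehat\Cc$, some Turing ideal contains $Y_0$, is disjoint from $\Cc$, and satisfies every $\Psf_i$. If each $\Ic_i$ is Lebesgue measure or category, we may take $A=\emptyset$.
\end{thm}

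\begin{proof}
Apply Theorem~\ref{thm:dichotomy} to each $\Ic_i$, and let $A$ compute all the resulting biases $p$. If $Y\geT Y_0$ and $Y\notin\widehat\Cc$, then the Borel tailclass $\widehat\Cc_Y$ lies in every $\Ic_i$ by Lemma~\ref{lem:preserve}. Now use Lemma~\ref{lem:construction} with $\Dc=\widehat\Cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Qsf\le_\omega(\Psf_i)_{i\in\omega}$, where the $\Psf_i$ are frequently solved for symmetric notions. Take $A$ from Theorem~\ref{thm:avoid}. If \eqref{eq:main} fails at an instance $X$, then $A\oplus X\notin\widehat{\Sc(X)}$ by \eqref{eq:01}. So some Turing ideal satisfies all the $\Psf_i$ and contains $X$ but no solution to $X$, a contradiction.

Conversely, assume \eqref{eq:main}. If $A=\emptyset$, apply Theorem~\ref{thm:words} with the word (meager, $\mu$-null). In general, let $p=\sum_n(1+A(n))4^{-n-1}$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\mu_p$-almost every $Z$ has $|q_k(Z)-p|\le2^{-k/4}$ for all large $k$. Such a $Z$ computes $p$, and hence $A$. Apply Theorem~\ref{thm:words} with the word ($\mu_p$-null, meager, $\mu$-null).
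\end{proof}

For $\Pi^1_2$-problems, the standard existence principles are all that is needed.

\begin{cor}
A $\Pi^1_2$-problem follows from measure and category if and only if, for some $n$, it is $\omega$-reducible to $n\GEN$ and $n\RAN$ together.
\end{cor}

\begin{proof}
The backward direction is immediate. For the forward direction, the relation $X\oplus G\oplus R\in\Sc(X)$ is arithmetic, and so is the result of applying $\forall^\mu R$ to it. A comeager (conull) $\Sigma^0_m(Y)$ class contains all sets that are $n$-generic ($n$-random) relative to $Y$, for an $n$ depending only on $m$. So for large $n$, \eqref{eq:main} with $A=\emptyset$ shows that $X\oplus G\oplus R$ solves $X$ whenever $G$ is $n$-generic relative to $X$ and $R$ is $n$-random relative to $X\oplus G$.
\end{proof}

\section{Analysis and Variants}\label{sec:variants}

We first show that the two steps in Theorem~\ref{thm:main} are both needed, in the stated order. This parallels Pawlikowski's result~\cite{paw} that adding a random real and then a Cohen real $c$ produces no real random over the extension by $c$. Recall that $d:\omega\to\omega$ is \emph{$G$-DNC} if $d(e)\ne\Phi_e^G(e)$ for all $e$.

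\begin{prop}\label{prop:order}
Let $\Qsf$ have the single instance $\emptyset$, whose solutions are the pairs $(G,d)$ with $G$ a $2$-generic set and $d$ a $G$-DNC function. Then $\Qsf$ follows from measure and category, but
\[
\forall^\mu R\,\forall^*H\,(R\oplus H\text{ computes no solution}).
\]
In particular, $\Qsf$ is frequently solved neither for measure nor for category.
\end{prop}

\begin{proof}
Every set that is $1$-random relative to $G$ computes a $G$-DNC function, so \eqref{eq:main} holds with $A=\emptyset$.

Suppose that the displayed statement fails. Almost no set computes a $2$-generic set~\cite{NST}. So there are functionals $\Gamma,\Delta$, a string $\sigma$ and a Borel class $\mathcal P$ of positive measure such that each $R\in\mathcal P$ computes no $2$-generic set, and $(\Gamma^{R,H},\Delta^{R,H})$ is a solution for comeager many $H$ extending $\sigma$. Call these $H$ \emph{good} for $R$. By the Lebesgue density theorem, after building a fixed prefix of $R$ into the functionals, we may assume $\mu(\mathcal P)>3/4$.

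Let $R\in\mathcal P$ and $\tau\succeq\sigma$. Two extensions of $\tau$ give incompatible outputs of $\Gamma^{R,\cdot}$, since otherwise $R$ would compute $\Gamma^{R,H}$ for any good $H\succ\tau$. Iterating, we see that for every $M$ and all large $\ell$, extensions of $\tau$ produce at least $M$ distinct outputs $\Gamma^{R,\tau'}\uh\ell$.

For $e,\ell\in\omega$ and $c:2^\ell\to\omega$, consider the $\Sigma^0_1$ class
\[
\mathcal W_{e,c}=\{R:(\exists\tau\succeq\sigma)\ \Delta^{R,\tau}(e){\downarrow}=c(\Gamma^{R,\tau}\uh\ell)\},
\]
where $\Gamma^{R,\tau}\uh\ell$ is required to be defined. We claim that for each $e$ there are $\ell$ and $c$ with $\mu(\mathcal W_{e,c})>1/2$. For $R\in\mathcal P$, let $\tau_R\succeq\sigma$ be the first string on which $\Delta^{R,\tau_R}(e)$ converges, and let $v(R)$ be its value. Choose $V$ and then $\ell$ so that, for a class of $R\in\mathcal P$ of measure greater than $3/4$, we have $v(R)<V$ and extensions of $\tau_R$ produce at least $2V$ outputs of length $\ell$. For each such $R$, a uniformly random $c:2^\ell\to V$ misses the value $v(R)$ on all these outputs with probability at most $(1-1/V)^{2V}<1/4$. So some $c$ has $\mu(\mathcal W_{e,c})>9/16$.

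Such $\ell$ and $c$ can be found effectively from $e$. By the recursion theorem there is an $e$ such that $\Phi_e^G(e)=c(G\uh\ell)$ for all $G$, where $\ell$ and $c$ are the ones found for $e$. Pick $R\in\mathcal P\cap\mathcal W_{e,c}$, a witness $\tau$, and a good $H\succ\tau$. With $G=\Gamma^{R,H}$ we have $\Delta^{R,H}(e)=\Phi_e^G(e)$, a contradiction.
\end{proof}

We turn to the hypotheses. Tail-triviality cannot be dropped from Theorem~\ref{thm:dichotomy} or Theorem~\ref{thm:main}: the countable classes form a permutation invariant notion of smallness for which every problem is frequently solved. In Theorem~\ref{thm:dichotomy}, it is also not enough to assume invariance under computable permutations.

\begin{prop}\label{prop:computable}
Some tail-trivial notion of smallness is invariant under computable permutations and satisfies neither alternative of Theorem~\ref{thm:dichotomy}.
\end{prop}

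\begin{proof}
An infinite set is \emph{r-cohesive} if no computable set splits it into two infinite parts. Let $\Kc$ be the countable family of finite unions of finite sets and arithmetic r-cohesive sets. It has infinite members, such as the complement of a maximal c.e.\ set. Each member is co-infinite, because an r-cohesive set is almost contained in one residue class modulo any given number. The family is closed under finite changes and computable permutations, and $C\oplus D\in\Kc$ if and only if $C,D\in\Kc$.

Refine the topology of $2^\omega$ by declaring open the closed classes $\{Z:Z\cap C=\emptyset\}$ for $C\in\Kc$. The new topology is Polish, has the same Borel classes~\cite[Section 13.A]{kechris}, and has no isolated points. Call a class small if it is meager in this topology. The join is a homeomorphism from the square of the space onto the space, which gives \eqref{eq:axiom}. Computable permutations and finite changes are homeomorphisms. The finite sets form a dense orbit under finite changes, so the topological 0-1 law~\cite[8.46]{kechris} gives tail-triviality.

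The class of finite sets is small, which excludes $p=0$. For infinite $C\in\Kc$, the tailclass $\{Z:Z\cap C\text{ is finite}\}$ is open and dense, hence co-small. But it is meager in the usual topology, and $\mu_p$-null for all $p>0$.
\end{proof}

\section{Applications to the zoo}\label{sec:zoo}

We now apply the main theorem to the principles studied in~\cite[Sections 4 and 5]{typ}, where their definitions can be found.

\subsection{Restricted $\Pi^1_2$-problems}

Generic sets do not help to compute members of a $\Sigma^0_3$ class, by a theorem of Jockusch and Soare~\cite[Corollary 5.2]{JS}. The same idea underlies the conservation results of Hirschfeldt, Shore and Slaman~\cite{HSS}. We show that it survives a subsequent random choice.

\begin{lemma}\label{lem:sigma3}
Let $\Cc$ be the class of sets computing a member of a given $\Sigma^0_3(Y)$ class. If $Y\in\widehat\Cc$, then $Y\oplus R\in\Cc$ for every $R$ that is $2$-random relative to $Y$.
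\end{lemma}

\begin{proof}
The class $\{G\oplus R:Y\oplus G\oplus R\in\Cc\}$ is a countable union of $\Pi^0_2(Y)$ classes, one for each Turing functional and each $\Pi^0_2(Y)$ component of the given class. So for one of them, say $\mathcal V$, and some rational $q>0$, the class $\mathcal E=\{G:\mu(\mathcal V_G)\ge q\}$ is not meager. Write $\mathcal V$ as a decreasing intersection of uniformly $\Sigma^0_1(Y)$ classes $\mathcal O^n$. Then
\[
\mathcal E=\bigcap_n\{G:\mu(\mathcal O^n_G)>q-2^{-n}\}.
\]
The classes on the right are uniformly $\Sigma^0_1(Y)$, and they are all dense in one cylinder because $\mathcal E$ is not meager. A finite extension argument gives a $Y$-computable $G\in\mathcal E$.

For this $G$, the class $\mathcal V_G$ is $\Pi^0_2(Y)$, has positive measure, and consists of sets $R$ with $Y\oplus R\in\Cc$. We finish with two standard facts~\cite[Sections 6.8 and 6.10]{DH}. By Kurtz and Kautz, $\mathcal V_G$ has a $\Pi^0_1(Y')$ subclass of positive measure. By Ku\v cera, such a class contains a tail of every set that is $1$-random relative to $Y'$.
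\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
If $\Qsf$ is restricted and follows from measure and category, then $X\in\widehat{\Sc(X)}$ for each instance $X$, by Theorem~\ref{thm:main}. Lemma~\ref{lem:sigma3} with $Y=X$ gives $\Qsf\le_c2\RAN$. Conversely, $2\RAN$ is frequently solved for measure.
\end{proof}

The problem $2\RAN$ is itself restricted, so it is the strongest restricted problem that follows from measure and category. The theorem fails with $\Pi^0_3$ in place of $\Sigma^0_3$. Indeed, $\Pi^0_1\mathsf G\equiv_c\AMT$ has $\Pi^0_3$ solution classes and is frequently solved for category but not for measure~\cite[Sections 4.2 and 5.1]{typ}.

\subsection{Principles beyond typicality}

We use the relativized forms of the following known results. Here $A$ is any set.
\begin{enumerate}
\item[(F1)] The restricted problems $\RCOLOR_2$ and $\SADS$ each have an $A$-computable instance that is solved by $A\oplus R$ for almost no $R$. See~\cite[Theorem 6.10]{BPS} for the first. For the second, use $\AMT\le_c\SADS$ and~\cite[Section 4.2]{typ}.
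\item[(F2)] $(A\oplus Z)'\equiv_{\mathrm T}A'\oplus Z$ for comeager many $Z$ and for almost every $Z$; see~\cite[Sections 4.3 and 5.3]{typ}.
\item[(F3)] For almost every $R$, the set $A\oplus R$ computes no $\{0,1\}$-valued $A$-DNC function, that is, it is not of PA degree over $A$~\cite{JS}.
\item[(F4)] If $Z\geT A$ computes a set cohesive for the sets primitive recursive in $A$, then $Z'$ is of PA degree over $A'$~\cite{JSt}.
\item[(F5)] If $Z\geT A$ and every $\Pi^0_2(A)$ class of positive measure has a $\Pi^0_1(Z)$ subclass of positive measure, then $Z$ computes a function dominating all $A$-computable functions~\cite{KMS}. Hence $Z'\geT A''$~\cite{martin}.
\end{enumerate}

\begin{thm}\label{thm:zoo}
Let $\Psf_0,\Psf_1,\dots$ be problems, each frequently solved for some symmetric notion. There is a single Turing ideal in which every $\Psf_i$ holds and all of $\RCOLOR_2$, $\SADS$, $\COH$, $\CADS$ and $\POS$ fail.
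\end{thm}

\begin{proof}
Take $A$ from Theorem~\ref{thm:avoid}. Since $\COH\le_c\CADS$~\cite{HS}, we may ignore $\CADS$. The operation $\Cc\mapsto\widehat\Cc$ commutes with finite unions. So it suffices to find, for each of the other four problems, an $A$-computable instance $X$ with $A\notin\widehat{\Sc(X)}$. For $\RCOLOR_2$ and $\SADS$, this follows from (F1) and Lemma~\ref{lem:sigma3}.

Two applications of (F2) give $\forall^*G\,\forall^\mu R\,\big((A\oplus G\oplus R)'\equiv_{\mathrm T}A'\oplus G\oplus R\big)$. The $\{0,1\}$-valued $A'$-DNC functions form a $\Pi^0_1(A')$ class. By (F3) and Lemma~\ref{lem:sigma3} with $Y=A'$, it follows that
\begin{equation}\label{eq:PA}
\forall^*G\,\forall^\mu R\,\big((A\oplus G\oplus R)'\text{ is not of PA degree over }A'\big).
\end{equation}
With (F4), this gives the required instance of $\COH$.

Finally, suppose that $A\in\widehat{\Sc(X)}$ for every $A$-computable $\POS$-instance $X$. There are only countably many such instances. By \eqref{eq:01}, for comeager many $G$ and almost every $R$, the set $A\oplus G\oplus R$ solves them all. Its jump then computes $A''$ by (F5), contradicting \eqref{eq:PA}.
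\end{proof}

In particular, if the $\Psf_i$ are $\Pi^1_2$-problems, then $\mathsf{RCA}_0$ together with all of them does not prove even the disjunction of these five principles.

\section{Summary}

The table lists the principles in the two diagrams of~\cite[Section 6]{typ}. The first three rows are from that paper, and the last is Theorem~\ref{thm:zoo}. A principle in those diagrams thus follows from typicality exactly when it follows from measure alone or from category alone.

\begin{center}
\begin{tabular}{ll}
\hline
Frequently solved for measure and for category & $\mathsf{AST}$, $\mathsf{OPT}$, $\mathsf{FIP}$\\
For measure but not category & $\mathsf{DNC}$, $\mathsf{WWKL}$, $\mathsf{RRT}^2_2$, $2\RAN$\\
For category but not measure & $\AMT$\\
Does not follow from typicality & $\RCOLOR_2$, $\SADS$, $\COH$, $\POS$\\
\hline
\end{tabular}
\end{center}

One hypothesis remains unsettled. Proposition~\ref{prop:computable} shows that the classification needs more than computable permutations. We do not know whether the same is true of the main theorem.

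\begin{openQuestion}
Does Theorem~\ref{thm:main} hold for $\Pi^1_2$-problems if the notions of smallness are only assumed to be tail-trivial and invariant under computable permutations? What if they are only tail-trivial?
\end{openQuestion}

\section*{Use of AI}

This paper, including its proofs, was written by a large language model.

\end{document}
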